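\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\nil}{\langle\rangle}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sw}{\mathrm{Sw}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\ctl}{\mathrm{c}}
\newcommand{\pub}{V_{\mathrm{pub}}}
\newcommand{\eps}{\varepsilon}
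\DeclareMathOperator{\tr}{tr}

\title{A Tight Quadratic Advantage for the Quantum Switch\\ via Graded Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quantum switch applies $N$ unknown unitary gates in a superposition of
orders and calls each of them once. A circuit of fixed order can imitate it
with about $N^2$ calls. That so many are needed was known only for restricted
circuits, and the problems first proposed to exhibit a quadratic gap were later
solved with far fewer calls.

We prove that the quadratic gap exists, already for gates on $O(\log N)$
qubits. The proof resembles the Lipschitz reading of graded types, in which a
program that uses a resource $T$ times magnifies distances by at most $T$, but
has grades that record the order of the uses. These grades turn out to
be sound and complete: a schedule of polynomial length supports an approximate
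simulation of the switch precisely when it contains every order as a
subsequence. Fixed order therefore costs $(1-o(1))N^2$ calls. Circuits that
choose their next call by a measurement need $(\frac12+o(1))N^2$ calls, even for
a decision problem that one use of the switch solves with certainty. A second
decision problem separates such circuits quadratically from those of fixed
order. This answers a question of Mothe and Bavaresco.
\end{abstract}

\noindent\emph{Keywords:} quantum switch, indefinite causal order, graded modal
type, query complexity, common supersequence.

\section{Introduction}\label{sec:intro}

This paper is about the cost of fixing in advance the order in which a quantum
program calls its subroutines. Take $N$ unitary gates $U_1,\dots,U_N$ that are
given as black boxes. The \emph{quantum switch}~\cite{CDPV13,CDFP12,ACB14} reads
a permutation from a quantum register and applies the gates to a target in that
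order, with one call to each. An ordinary circuit has to commit to a sequence of
calls, and the best known general way for it to reproduce the switch takes about
$N^2$ of them. Ara\'ujo, Costa and Brukner~\cite{ACB14} put this gap forward as a
computational advantage of indefinite causal order. The matching lower bound has
been available only for restricted circuits~\cite{FP15}, and the problems
of~\cite{ACB14} were later shown to have subquadratic solutions~\cite{RB21}.
Recently Mothe and Bavaresco~\cite{MB26} proved that classical control of the
order, and quantum control of the order of unitary gates, save at most a
quadratic factor. They leave open whether any task achieves such a saving.

Our approach has a parallel in the semantics of programming languages. Dahlqvist and
Neves~\cite{DN23} study a $\lambda$-calculus in which a \emph{grade} states how
often a resource may be used. Their key rule is a Lipschitz law: if two
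resources are at distance $q$, then a context of grade $T$ turns them into
programs at distance at most $Tq$. Read in reverse, this is a method for lower
bounds. To show that no program of a given grade performs a task, one exhibits a
nearby resource that is of no use for the task.

A small example shows why counting the uses is not enough here. Let $N=2$ and
write a sequence of calls as a word. The word $121$ contains both $12$ and $21$
as subsequences, so a circuit can route its target through either order. The
word $1122$ calls each gate at least as often, but it does not contain $21$. Now
suppose that $U_2$ exchanges a known basis vector $e_0$ with a secret one $e_1$,
that $U_1$ exchanges $e_1$ with a second secret one $e_2$, and that both gates
fix the rest of a large basis. Then
\[
   U_1U_2\,e_0=e_2 .
\]
A circuit with schedule $1122$ has no information about $e_1$ or $e_2$ while it
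calls $U_1$. On average over the secrets, those calls are therefore close to
calls to the identity. By the Lipschitz law the circuit is close to one that
never touches $e_2$, and so it cannot output $e_2$. We will accordingly take the
grade of a circuit to be the word itself. Its length is the Lipschitz constant,
and its letters determine the nearby resource.

\medskip\noindent\textbf{Contributions and outline.}
We determine the number of calls needed to simulate the switch on unitary gates
of polynomial dimension, and we show that the resulting gaps are attained by
decision problems. No restriction is placed on the ancillas or on the operations
between calls, and bounded error is allowed.

\S\ref{sec:circuits} defines circuits with fixed and with classically controlled
order, and proves the upper bounds. \S\ref{sec:complete} proves the Lipschitz
law and deduces that the subsequence order on grades is complete
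(Theorem~\ref{thm:complete}). The fixed-order cost of the switch is thus
\emph{exactly} the length of the shortest word that contains all permutations,
which is $(1-o(1))N^2$. We also show that for a bounded-error lower bound of this
size the dimension has to be polynomial in $N$. \S\ref{sec:construction}
constructs a list of orders of which every short word contains very few. It
follows that with classical control the cost is $(\frac12+o(1))N^2$
(Theorem~\ref{thm:cc}). \S\ref{sec:applications} gives two decision problems on
gates of $O(\log N)$ qubits. Classical control solves the first with $N$ calls,
while fixed order needs $(1-o(1))N^2$ (Theorem~\ref{thm:chase}). The switch
solves the second with $N$ calls, while classical control needs
$(\frac12-o(1))N^2$ (Theorem~\ref{thm:main}). Both quadratic simulations
of~\cite{MB26} therefore have the optimal exponent. We assume familiarity with
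quantum states and channels; no type theory is needed.

\medskip\noindent\textbf{Related work.}
The closest result is that of Facchini and Perdrix~\cite{FP15}. They connect the
simulation problem of~\cite{CDFP12} with words that contain all permutations,
and derive a lower bound of $(1-o(1))N^2$ under an assumption on the gates that
the circuit may use between calls. In polynomial dimension we remove that
assumption and allow errors. Promise problems suited to the switch appear
in~\cite{ACB14,Taddei21,RB22}. For those of~\cite{ACB14}, Renner and
Brukner~\cite{RB21} give fixed-order algorithms with $O(N^{3/2})$ calls, and
with $O(N\log N)$ calls in a special case. Circuits with classical and quantum
control of order were defined in~\cite{WDAB21}, and~\cite{Costa26} surveys the
area. The strong lower bounds known for the two-slot switch, such
as~\cite{Krist24,Goldin26}, concern non-unitary channels. They cannot apply
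here, since three calls suffice for two unitaries. When all slots hold the same
unitary, quantum control of order gives no advantage at all~\cite{AMP24}.

Several ingredients of this paper are borrowed. From~\cite{DN23} we take the
language of grades as Lipschitz constants, and the aim of showing that a grading
is complete; we do not invoke any theorem of that paper. The analytic step of
our Lipschitz law is the hybrid argument of Bennett et al.~\cite{BBBV97}. Chains
of secret pointers are a standard way to force quantum queries to be
sequential, see~\cite{Unruh15,CFHL21}. The threshold $N^2/2$ in
Lemma~\ref{lem:random} comes from Hunter's work on superpatterns~\cite{Hunter}.
Lemma~\ref{lem:forr} is a version of the extremal instances that Girish and
Servedio~\cite{GS25} found for the Forrelation problem~\cite{AA18}. We include
proofs of these two lemmas in the form in which we need them.

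\section{Graded circuits and their interpretation}\label{sec:circuits}

\subsection{The circuits}

\noindent\textbf{Schedules.}
Fix $N\ge2$ and let $[N]=\{1,\dots,N\}$. A \emph{schedule} is a word over $[N]$,
and $\nil$ is the empty word. We write $u\sub w$ if $u$ is a subsequence of $w$,
not necessarily a contiguous one, and we then say that $w$ \emph{contains} $u$.
An \emph{order} is a permutation $\pi\in\Sym(N)$, regarded as the word
$\pi_1\cdots\pi_N$. Let $\ell(N)$ be the least length of a word that contains
every order. Then
\begin{equation}\label{eq:ell}
   \tfrac12N(N+1)\;\le\;\ell(N)\;\le\;N^2 .
\end{equation}
For the upper bound take $N$ copies of $12\cdots N$. For the lower bound note
that some letter first occurs at position $N$ or later, and that the rest of the
word contains all orders of the other letters. Kleitman and
Kwiatkowski~\cite{KK76} proved that for every $\delta>0$ there is a constant
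$C_\delta$ with $\ell(N)\ge N^2-C_\delta N^{7/4+\delta}$. In particular
$\ell(N)=(1-o(1))N^2$.

\medskip\noindent\textbf{The switch.}
Let $U=(U_1,\dots,U_N)$ be unitaries on $\C^d$, which we call \emph{gates}, and
put $U_\pi=U_{\pi_N}\cdots U_{\pi_1}$. For a non-empty set $\Pi\subseteq\Sym(N)$
the \emph{$\Pi$-switch} produces the unitary
\[
   \Sw_\Pi(U)=\sum_{\pi\in\Pi}\proj{\pi}\otimes U_\pi
   \qquad\text{on }\C^\Pi\otimes\C^d .
\]
It has one slot for each gate, so one use of it counts as $N$ calls. By
\emph{the switch} we mean the case $\Pi=\Sym(N)$.

\medskip\noindent\textbf{Circuits.}
All Hilbert spaces are finite-dimensional. Our circuits may measure their memory
in order to decide which gate to call next.

\begin{definition}\label{def:circuit}
A \emph{circuit with $T$ calls} in dimension $d$ consists of an input space
$\Hs_0$, an output space, and:
\begin{enumerate}
\item memory spaces $\Hs_t=\C^2\otimes\C^d\otimes\mathcal A_t$ for
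      $1\le t\le T$;
\item for each word $w$ of length $t<T$, linear maps
      $B_{w,i}:\Hs_t\to\Hs_{t+1}$, $i\in[N]$, with
      $\sum_iB_{w,i}^\dagger B_{w,i}=I$;
\item for each word $w$ of length $T$, a channel $\Lambda_w$ from $\Hs_T$ to the
      output space.
\end{enumerate}
The circuit has \emph{grade} $w=w_1\cdots w_T$ if $B_{w_1\cdots w_{t-1},i}=0$
whenever $i\ne w_t$. A circuit that has a grade is said to be of \emph{fixed
order}. An arbitrary circuit is said to have \emph{classical control}.
\end{definition}

After the calls $w$, the circuit performs the measurement $(B_{w,i})_i$ and calls
the gate named by the outcome.

\begin{remark}
These are the circuits with classical control of order of~\cite{WDAB21}, with
arbitrarily many copies of each gate. One operator per outcome is enough,
because Kraus indices, random choices and any further measurement results can be
stored in the ancilla $\mathcal A_t$. A circuit can always be padded with calls
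that act on a register it then ignores.
\end{remark}

\subsection{The interpretation}

For a unitary $W$ on $\C^d$ write
$\ctl W=(\proj0\otimes I+\proj1\otimes W)\otimes I$ for the controlled call on
$\Hs_t$. Controlled calls only strengthen our lower bounds, and our upper bounds
keep the control qubit at $\ket1$. The \emph{run} of a circuit on gates $U$ and
a unit vector $\phi\in\Hs_0$ is given by
\begin{equation}\label{eq:run}
   \psi_{\nil}=\phi,\qquad\qquad \psi_{wi}=\ctl U_i\,B_{w,i}\,\psi_w ,
\end{equation}
and its output is $\rho=\sum_{|w|=T}\Lambda_w(\psi_w\psi_w^\dagger)$.

We measure distances between states by
$D(\rho,\rho')=\frac12\norm{\rho-\rho'}_1$. This distance is convex, does not
increase under channels, and bounds the difference in the probability of any
measurement outcome. For unit vectors,
$D(\xi\xi^\dagger,\zeta\zeta^\dagger)\le\norm{\xi-\zeta}$. A circuit
\emph{simulates the $\Pi$-switch with error $\eps$} if its output is within
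distance $\eps$ of that of $\Sw_\Pi(U)$, for all gates $U$ and all inputs,
possibly entangled with a reference system. We write $\FO(N,d,\eps)$ and
$\CC(N,d,\eps)$ for the least number of calls with which the switch can be
simulated with error $\eps$, by fixed order and by classical control
respectively.

The first upper bound is well known~\cite{CDFP12,ACB14,FP15}. We recall its
proof because the second one reuses the construction.

\begin{theorem}[Soundness]\label{thm:sound}
If $\pi\sub w$ for all $\pi\in\Pi$, then in every dimension a circuit of grade
$w$ simulates the $\Pi$-switch with error $0$.
\end{theorem}
\begin{proof}
For each $\pi$ fix a set $I_\pi$ of positions at which $w$ spells $\pi$. Give
the circuit one dummy register $\C^d$ for each letter, in a fixed state $\ket0$.
At step $t$, controlled on $\ket\pi$, swap into the call register the target if
$t\in I_\pi$ and the dummy of the letter $w_t$ otherwise. Swap back after the
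call. The target receives $U_\pi$. If the letter $i$ occurs $n_i$ times in $w$,
its dummy ends in the state $U_i^{n_i-1}\ket0$. This state does not depend on
$\pi$, so the dummies can be discarded.
\end{proof}

\begin{proposition}\label{prop:half}
In every dimension, a circuit with classical control and
$N\lceil\frac{N+1}2+N^{2/3}\rceil$ calls simulates the switch with error
$2N^{-1/6}$.
\end{proposition}
\begin{proof}
Let $k=\lceil\frac{N+1}2+N^{2/3}\rceil$. The circuit draws a uniformly random
order $\tau$ and follows the schedule $\tau^k$, that is, $k$ copies of $\tau$.
It proceeds as in Theorem~\ref{thm:sound}, with $I_\pi=\emptyset$ when
$\pi\not\sub\tau^k$.

Fix $\pi$. The positions of $\pi_1,\dots,\pi_N$ in $\tau$ form a uniformly
random permutation, and the greedy embedding of $\pi$ moves to a new copy of
$\tau$ exactly at the descents of this permutation. The number of copies it uses
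thus has mean $(N+1)/2$ and variance $(N+1)/12$. By Chebyshev's inequality,
$\Pr[\pi\not\sub\tau^k]\le N^{-1/3}$.

Now take a unit input $\sum_\pi\ket\pi\otimes\phi_\pi$, where $\phi_\pi$ includes
the reference system, and put
$a_\tau=\sum_{\pi\not\sub\tau^k}\norm{\phi_\pi}^2$. Given $\tau$, compare the
final vector with the ideal output tensored with the dummy states
$U_i^{k-1}\ket0$. The two differ only in the components $\pi\not\sub\tau^k$, so
they are at distance at most $2\sqrt{a_\tau}$. The error is therefore at most
$2\,\E\sqrt{a_\tau}\le2\sqrt{\E a_\tau}\le2N^{-1/6}$.
\end{proof}

\section{A complete grading for circuits of fixed order}\label{sec:complete}

We now prove the converse of Theorem~\ref{thm:sound}. The Lipschitz law behind
it is stated for circuits with classical control, since
\S\ref{sec:construction} and \S\ref{sec:applications} need that generality.

\subsection{Networks and the Lipschitz law}

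\begin{definition}\label{def:network}
A \emph{network} consists of a finite set $V$ of vertices, a subset
$\pub\subseteq V$ of \emph{public} vertices, and for each $i\in[N]$ a
permutation $\sigma_i$ of $V$ and a sign function $s_i:V\to\{\pm1\}$. Given
$R\ge1$, a \emph{key} is a function $r:V\to\{0,\dots,R-1\}$ that vanishes on
$\pub$. A key singles out the basis vectors $e_v=\ket{v,r(v)}$ of
$\C^V\otimes\C^R$. The \emph{gates of the network} are defined by
\[
   U_i\,e_v=s_i(v)\,e_{\sigma_i(v)}\qquad(v\in V),
\]
with all other basis vectors fixed.
\end{definition}

In dimension $d\ge|V|R$ we extend these gates by the identity. A \emph{random
key} is uniformly distributed, so that its values on $V\setminus\pub$ are
independent and uniform. A schedule determines which part of a network a circuit
can have explored.

\begin{definition}
The set $V_w$ of vertices \emph{exposed} by a word $w$ is defined by
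\[
   V_{\nil}=\pub,\qquad\qquad V_{wi}=V_w\cup\sigma_i(V_w).
\]
The sign $s_i(v)$ is \emph{read} by $w$ if $w$ has a prefix $ui$ with
$v\in V_u$.
\end{definition}

Neither notion depends on the key or on the values of the signs.

\begin{example}\label{ex:path}
The \emph{path} of an order $\pi$ has vertices $0,\dots,N$, of which only $0$ is
public. The permutation $\sigma_{\pi_l}$ is the transposition of $l-1$ and $l$,
and all signs are $+1$. Its gates satisfy $U_\pi e_0=e_N$. By induction on $w$
we have $V_w=\{0,\dots,k\}$, where $k$ is the largest integer with
$\pi_1\cdots\pi_k\sub w$. In particular $N\in V_w$ if and only if $\pi\sub w$.
\end{example}

We next define the nearby resource. For a word $w$ and a letter $i$, the
restriction of $\sigma_i$ to $V_w$ is an injection into $V_{wi}\supseteq V_w$.
Extend it to a permutation $\tilde\sigma$ of $V_{wi}$, in a way that does not
depend on the key or the signs. The \emph{truncated gate} $\tilde U_{w,i}$ is
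the unitary with
\[
   \tilde U_{w,i}\,e_v=s_i(v)\,e_{\sigma_i(v)}\quad(v\in V_w),\qquad\qquad
   \tilde U_{w,i}\,e_v=e_{\tilde\sigma(v)}\quad(v\in V_{wi}\setminus V_w),
\]
and with all other basis vectors fixed. Given an input $\phi$ that does not
depend on the key or the signs, the \emph{truncated run} of a circuit is
\[
   \tilde\psi_{\nil}=\phi,\qquad\qquad
   \tilde\psi_{wi}=\ctl\tilde U_{w,i}\,B_{w,i}\,\tilde\psi_w .
\]
We put $\tilde\rho_w=\Lambda_w(\tilde\psi_w\tilde\psi_w^\dagger)$ and
$\tilde\rho=\sum_{|w|=T}\tilde\rho_w$. Finally let
$P_w=\sum_{v\notin V_w}e_ve_v^\dagger$ be the projection onto the vertices that
are not yet exposed.

\begin{lemma}\label{lem:trunc}
Truncation has the following properties:
\begin{enumerate}
\item $\tilde\psi_w$ depends on the key only through its restriction $r|_{V_w}$,
      and on the signs only through those read by $w$;
\item $\sum_{|w|=t}\norm{\tilde\psi_w}^2=1$ for every $t\le T$, every key and
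      all signs;
\item $U_i-\tilde U_{w,i}=(U_i-\tilde U_{w,i})P_w$;
\item for a random key, $\E\,[\,P_w\mid r|_{V_w}\,]\le I/R$.
\end{enumerate}
\end{lemma}
\begin{proof}
The gate $\tilde U_{w,i}$ involves only the key values on $V_{wi}$ and the signs
$s_i(v)$ with $v\in V_w$. This gives the first clause by induction. The second
holds because the truncated gates are unitary and
$\sum_iB_{w,i}^\dagger B_{w,i}=I$. For the third, the two gates agree on $e_v$
for $v\in V_w$, and both fix every basis vector that is not of the form $e_v$.
For the fourth, the values $r(v)$ with $v\notin V_w$ are uniform and independent
of $r|_{V_w}$. The conditional expectation is therefore
$\frac1R\sum_{v\notin V_w}\proj v\otimes I$.
\end{proof}

Clauses 3 and 4 say that each call is at mean-square distance $2/\sqrt R$ from
its truncation. A circuit with $T$ calls magnifies this distance by at most $T$.

\begin{theorem}[Lipschitz law]\label{thm:lip}
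Run a circuit with $T$ calls on the gates of a network with a random key, and on
an input that does not depend on the key. Then its output $\rho$ and its
truncated output $\tilde\rho$ satisfy
\[
   \E\,D(\rho,\tilde\rho)\;\le\;T\cdot\frac2{\sqrt R}\,.
\]
\end{theorem}
\begin{proof}
Put $\Delta_t=(\E\sum_{|w|=t}\norm{\psi_w-\tilde\psi_w}^2)^{1/2}$, so that
$\Delta_0=0$. We have
\[
   \psi_{wi}-\tilde\psi_{wi}
   =\ctl U_i\,B_{w,i}(\psi_w-\tilde\psi_w)
   +(\ctl U_i-\ctl\tilde U_{w,i})\,B_{w,i}\tilde\psi_w .
\]
Take squared norms, sum over all $w$ of length $t$ and all $i$, and average over
the key. The first term on the right gives exactly $\Delta_t^2$. For the second
term we calculate, with $P_w$ acting on the factor $\C^d$,
\begin{flalign*}
 &\E\sum_{w,i}\norm{(\ctl U_i-\ctl\tilde U_{w,i})B_{w,i}\tilde\psi_w}^2&\\
 &\le4\sum_{w,i}\E\,\norm{P_wB_{w,i}\tilde\psi_w}^2
   &\text{\{Lemma~\ref{lem:trunc}, clause 3\}}\\
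 &\le\frac4R\sum_{w,i}\E\,\norm{B_{w,i}\tilde\psi_w}^2
   &\text{\{condition on $r|_{V_w}$; clauses 1 and 4\}}\\
 &=\frac4R
   &\text{\{clause 2\}}
\end{flalign*}
Minkowski's inequality gives $\Delta_{t+1}\le\Delta_t+2/\sqrt R$, and hence
$\Delta_T\le2T/\sqrt R$.

The vectors $\Psi=\sum_{|w|=T}\ket w\otimes\psi_w$ and
$\tilde\Psi=\sum_{|w|=T}\ket w\otimes\tilde\psi_w$ have norm one. The states
$\rho$ and $\tilde\rho$ arise from them by the same channel, which measures $w$
and applies $\Lambda_w$. Thus
$\E\,D(\rho,\tilde\rho)\le\E\norm{\Psi-\tilde\Psi}\le\Delta_T$.
\end{proof}

\begin{remark}
The proof uses that the schedule is a classical record, since the truncated gate
is chosen as a function of it. The switch keeps no such record.
\end{remark}

\subsection{Completeness and the role of the dimension}

\begin{theorem}[Soundness \& Completeness]\label{thm:complete}
Let $\Pi\subseteq\Sym(N)$ be non-empty, let $w$ be a word of length $T\ge1$, let
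$0\le\eps<1$, and let $d\ge16(N+1)T^2/(1-\eps)^2$. In dimension $d$ the
following are equivalent:
\begin{enumerate}
\item $\pi\sub w$ for every $\pi\in\Pi$;
\item a circuit of grade $w$ simulates the $\Pi$-switch with error $0$;
\item a circuit of grade $w$ simulates the $\Pi$-switch with error $\eps$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:sound} we only need to show that 3 implies 1. Suppose that
$\pi\in\Pi$ and $\pi\not\sub w$. Take the path of $\pi$ with a random key and
$R=\lfloor d/(N+1)\rfloor$, so that $R>9T^2/(1-\eps)^2$. Use the input
$\ket\pi\otimes e_0$, which does not depend on the key, and test the output with
the projection $Q=I\otimes e_Ne_N^\dagger$.

The switch passes this test with certainty. For a circuit of grade $w$ we have
$\tilde\rho=\tilde\rho_w$. Since $N\notin V_w$ we also have $Q\le I\otimes P_w$,
so clauses 1 and 4 of Lemma~\ref{lem:trunc} give $\E\tr(Q\tilde\rho)\le1/R$. By
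the Lipschitz law,
\[
   \E\tr(Q\rho)\le\frac1R+\frac{2T}{\sqrt R}\le\frac{3T}{\sqrt R}<1-\eps .
\]
For some key the output is thus at distance greater than $\eps$ from that of the
switch.
\end{proof}

\begin{corollary}\label{cor:fo}
If $0\le\eps<1$ and $d\ge32N^5/(1-\eps)^2$, then $\FO(N,d,\eps)=\ell(N)$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:sound} gives the upper bound. A circuit with fewer than
$\ell(N)$ calls can be padded to $T=\ell(N)-1$ calls, where $1\le T\le N^2$. Its
grade omits some order, so Theorem~\ref{thm:complete} applies.
\end{proof}

Some condition on the dimension is unavoidable, because small gates can be
learned. We use the following result of Yang, Renner and
Chiribella~\cite{YRC20}. There is an absolute constant $C$ such that, from
$k\ge2d(d-1)$ parallel calls to a unitary $W$ on $\C^d$, one can produce a
classical estimate $\hat W$ for which the averaged channel
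$\rho\mapsto\E\,\hat W\rho\hat W^\dagger$ is within $Cd^4/k^2$ of
$\rho\mapsto W\rho W^\dagger$ in diamond norm.

\begin{proposition}\label{prop:dim}
Let $0<\eps<1$ and $d\ge2$.
\begin{enumerate}
\item If $2\le n\le N$ and $d\ge32n^5/(1-\eps)^2$, then
      $\FO(N,d,\eps)\ge N(n+1)/2$.
\item $\FO(N,d,\eps)=O(d^2N^{3/2}\eps^{-1/2})$.
\end{enumerate}
\end{proposition}
\begin{proof}
For the first clause take a simulation of fixed order with $T$ calls. The $n$
letters that occur least often in its grade account for at most $nT/N$ calls.
Set all other gates to the identity, and use only the orders that end with the
other letters in increasing sequence. This simulates the switch on $n$ gates
with error $\eps$. Corollary~\ref{cor:fo} and~\eqref{eq:ell} give
$nT/N\ge n(n+1)/2$.

For the second clause estimate each gate independently with
$k=\lceil d^2\max(2,\sqrt{CN/\eps})\rceil$ calls, and apply
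$\Sw_{\Sym(N)}(\hat U_1,\dots,\hat U_N)$ to the input. When all gates except the
$i$-th are held fixed, the switch has the form $W'(I\otimes U_i)W''$ with
unitaries $W',W''$ that do not involve $U_i$. Replacing the gates by their
estimates one at a time therefore costs at most $Cd^4/k^2$ each time, and at
most $\eps$ in total.
\end{proof}

For fixed $\eps$, a quadratic lower bound thus requires $d=\Omega(N^{1/4})$.
Gates on $\Theta(\log N)$ qubits are both necessary and sufficient.

\section{A construction of orders that defeat classical control}
\label{sec:construction}

No single order is hard for a circuit with classical control, since it can
measure the control register and then make $N$ calls. We will instead use a
superposition of many orders, chosen so that every short schedule contains only
a small fraction of them. The starting point is that a short word rarely
contains a random order (\emph{cf.}~\cite{Hunter}). Call a word \emph{injective}
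if its letters are distinct.

\begin{lemma}\label{lem:random}
For every $\eta\in(0,\frac12)$ there is $c>0$ such that the following holds for
all large $N$. Let $N/3\le n\le N$, let $w$ be a word of length at most
$(\frac12-\eta)nN$, and let $u$ be a uniformly random injective word of length
$n$. Then $\Pr[u\sub w]\le e^{-cN}$.
\end{lemma}
\begin{proof}
Put $q=\lceil2/\eta\rceil$ and $k=\lfloor n/q\rfloor$, so that $k\le\eta N/2$.
Extend $w$ by infinitely many copies of $12\cdots N$. For a position $p\ge0$ and
a letter $a$, let the \emph{gap} $g(p,a)$ be the least $g\ge1$ with $w_{p+g}=a$.
For fixed $p$, distinct letters have distinct gaps. For a word $y$, let $G(p,y)$
be the sum of the gaps in the greedy embedding of $y$ that starts after position
$p$.

Fix $p$, and let $y$ be a uniformly random injective word of length $k$. Given
its earlier letters, the current position is determined and the next letter is
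uniform over at least $N-k$ letters. The next gap $g$ therefore stochastically
dominates a uniform variable on $\{1,\dots,N-k\}$. By Hoeffding's lemma, for
$\lambda>0$,
\[
   \E\,[\,e^{-\lambda g}\mid\text{earlier letters}\,]
   \le\exp\Bigl(-\frac{\lambda(N-k)}2+\frac{\lambda^2N^2}8\Bigr).
\]
Multiply these $k$ bounds, take $\lambda=\eta/N$, and use
$(N-k)/2\ge(\frac12-\frac\eta4)N$. Markov's inequality gives
\begin{equation}\label{eq:block}
   \Pr\bigl[G(p,y)\le(\tfrac12-\tfrac\eta2)kN\bigr]
   \le\exp\Bigl(-\frac{\eta^2k}4+\frac{\eta^2k}8\Bigr)=e^{-\eta^2k/8}.
\end{equation}

Now cut the first $qk$ letters of $u$ into $q$ blocks of length $k$. Each block,
taken by itself, is a uniformly random injective word. If $u$ is contained in
the original word $w$, then the gaps of its greedy embedding sum to at most
$(\frac12-\eta)nN$. So for some block $y$ and some $p\le N^2$,
\[
   G(p,y)\le(\tfrac12-\eta)\frac{nN}q\le(\tfrac12-\eta)(k+1)N
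   \le(\tfrac12-\tfrac\eta2)kN ,
\]
where the last step holds for large $N$. By~\eqref{eq:block} and a union bound
over the blocks and the positions, this has probability at most
$q(N^2+1)e^{-\eta^2k/8}$. Since $k\ge N/(3q)-1$, the claim follows.
\end{proof}

\begin{definition}
Let $(\pi^j)_{j\in J}$ be a list of orders. For a word $w$ put
$J_w=\{j\in J\mid\pi^j\sub w\}$. The list is \emph{$(T,K)$-scattered} if
$|J_w|\le K$ for every word $w$ of length $T$.
\end{definition}

\begin{proposition}\label{prop:scatter}
Fix $\eta\in(0,\frac12)$, and put $T=\lfloor(\frac12-\eta)N^2\rfloor$ and
$K=\lceil N\ln^2N\rceil$. A list of $M\le N^6$ independent uniformly random
orders is $(T,K)$-scattered with probability $1-o(1)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:random} with $n=N$, a fixed word of length $T$ contains $K$
specified members of the list with probability at most $e^{-cNK}$. Summing over
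the words and the choices of members, the probability of failure is at most
\[
   N^TM^Ke^{-cNK}\le\exp\bigl(N^2\ln N-K(cN-6\ln N)\bigr)=o(1).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:cc}
Fix $\eta\in(0,\frac12)$. In dimension $d\ge2N^8$, a circuit with classical
control and at most $(\frac12-\eta)N^2$ calls can simulate the switch only with
error $1-o(1)$. Consequently, for every fixed $\eps\in(0,1)$,
\[
   \CC(N,d,\eps)=(\tfrac12+o(1))N^2 ,
\]
uniformly in $d\ge2N^8$.
\end{theorem}
\begin{proof}
The upper bound is Proposition~\ref{prop:half}. For the lower bound take $T$ and
$K$ as in Proposition~\ref{prop:scatter}, pad the circuit to $T$ calls, and fix a
$(T,K)$-scattered list with $M=N^2$ members. Consider the disjoint union of the
paths of these orders, with vertices $(j,l)$ for $j\in J$ and $0\le l\le N$. Let
$R=N^5$, so that $|V|R\le2N^8$. On the input
$M^{-1/2}\sum_j\ket{\pi^j}\otimes e_{(j,0)}$, which does not depend on the key,
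the switch outputs
\[
   \chi=M^{-1/2}\sum_{j\in J}\ket{\pi^j}\otimes e_{(j,N)} .
\]
Fix a word $w$ of length $T$ and write $\chi=\chi'+\chi''$, where $\chi'$
collects the terms with $j\in J_w$. Then $\norm{\chi'}^2\le K/M$. By
Example~\ref{ex:path}, the vector $\chi''$ lies in the range of $I\otimes P_w$,
and its norm is at most one. Hence
\[
   \chi\chi^\dagger\le2\chi'\chi'^\dagger+2\chi''\chi''^\dagger
   \le\frac{2K}M\,I+2\,I\otimes P_w .
\]
Clauses 1 and 4 of Lemma~\ref{lem:trunc} now give
$\E\,\chi^\dagger\tilde\rho_w\chi\le(2K/M+2/R)\,\E\tr\tilde\rho_w$. We sum over
$w$, using clause 2, and apply the Lipschitz law:
\[
   \E\,\chi^\dagger\rho\,\chi\le\frac{2K}M+\frac2R+\frac{2T}{\sqrt R}=o(1).
\]
For some key, the output is therefore at distance $1-o(1)$ from
$\chi\chi^\dagger$.
\end{proof}

\begin{remark}
The gates of a union of paths are real symmetric involutions.
Theorems~\ref{thm:complete} and~\ref{thm:cc} thus remain true if the circuit may
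also call the inverse, the transpose or the complex conjugate of a gate.
\end{remark}

\section{Applications to classical and quantum control}\label{sec:applications}

A lower bound for simulation does not by itself give a computational advantage,
because a particular problem may be solvable without simulating anything. This
is what happened in~\cite{RB21}. We now give two \emph{decision problems}, in
which the only input is a tuple of gates that satisfies a promise and the output
is one bit. Success probabilities refer to the worst case over the promise.

\subsection{Classical control against fixed order}

In the first problem each gate announces which gate should come next. Let $\pi$
be an order with $\pi_1=1$. Take its path and rename the vertices
$0,1,\dots,N$ as $\pi_1,\dots,\pi_N,\bot$. The vertex set is then
$[N]\cup\{\bot\}$ for every $\pi$, and the public vertex is $1$. Put
$R=144N^4$. In the problem $\textsc{Chase}_N$ the gates are promised to be those
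of such a network, for an unknown order and an unknown key $r$. The task is to
output the parity of $r(\bot)$.

\begin{theorem}\label{thm:chase}
Let $N\ge3$. A circuit with classical control solves $\textsc{Chase}_N$ with
certainty by calling each gate once. The least number of calls with which a
circuit of fixed order solves it with probability $2/3$ is
\[
   1+\ell(N-1)=(1-o(1))N^2 .
\]
\end{theorem}
\begin{proof}
With classical control, start from $\ket{1,0}$, and repeatedly measure the
register and apply the gate named by its vertex. After $N$ calls, one to each
gate, the register holds $\ket{\bot,r(\bot)}$. For fixed order, take a schedule
$1w'$ where $w'$ is a shortest word containing all orders of $\{2,\dots,N\}$.
Apply each call to the register if it is the gate named by the current vertex,
and to a dummy otherwise. This also reaches $\bot$.

Conversely, let $w$ have length $T\le\ell(N-1)$. The part of $w$ after its first
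letter $1$, if there is one, is too short to contain all orders of
$\{2,\dots,N\}$. So $w$ omits some order $\pi$ with $\pi_1=1$. Use this order
and a random key. Then $\bot\notin V_w$, so the truncated output of a circuit of
grade $w$ is independent of $r(\bot)$. As $R$ is even, that output is correct
with probability $\frac12$. By the Lipschitz law and $T<N^2$, the actual output
is correct with average probability at most $\frac12+2T/\sqrt R<\frac23$.
\end{proof}

\subsection{Quantum control against classical control}

For the second problem we attach one bit to each order of a scattered list. The
switch can read all of these bits in superposition, while each branch of a
truncated run reads only a few. It remains to choose a property of the bits that
one quantum query decides and that a few of the bits do not reveal.

Let $m\ge1$ and $J=\{0,1\}\times\F_2^{2m}$, so that $M=|J|=2^{2m+1}$. We regard
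a string $x\in\{0,1\}^J$ as a pair of functions $f(z)=x_{(0,z)}$ and
$g(y)=x_{(1,y)}$. Put $\ket f=2^{-m}\sum_z(-1)^{f(z)}\ket z$, define $\ket g$ in
the same way, and let $H$ be the Hadamard transform on $2m$ qubits. We say that
$x$ has \emph{type} $b\in\{0,1\}$ if $H\ket f=(-1)^b\ket g$. The next lemma
follows~\cite{GS25}.

\begin{lemma}\label{lem:forr}
For $b\in\{0,1\}$ there is a distribution $\mu_b$ on strings of type $b$ with the
following property. If $p:\{0,1\}^J\to[0,\infty)$ depends on at most $K$ bits,
then
\[
   \E_{\mu_b}\,p\;\ge\;(1-K^22^{-m})\,\E_{\mathrm{unif}}\,p ,
\]
where the last expectation is over all strings.
\end{lemma}
\begin{proof}
Choose, uniformly and independently, an invertible $2m\times2m$ matrix $A$ over
$\F_2$, a vector $a\in\F_2^m$ and a function $h:\F_2^m\to\F_2$. Write $Az=(u,v)$
and $(A^{\top})^{-1}y=(u',v')$ with components in $\F_2^m$, so that
$z\cdot y=u\cdot u'+v\cdot v'$. Let $\mu_b$ be the law of the pair
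\[
   f(z)=u\cdot(v+a)+h(v),\qquad\qquad g(y)=(u'+a)\cdot v'+h(u'+a)+b .
\]
This pair has type $b$, because the amplitude of $H\ket f$ at $y$ is
\[
   2^{-2m}\sum_v(-1)^{h(v)+v\cdot v'}\sum_u(-1)^{u\cdot(v+a+u')}
   =2^{-m}(-1)^{h(u'+a)+(u'+a)\cdot v'} .
\]
Call $v$ the \emph{address} of the index $(0,z)$, and $u'+a$ the address of
$(1,y)$. Two distinct indices have the same address with probability at most
$2^{-m}$. Indeed, if their first components differ, this follows from the
uniformity of $a$. If their first components agree, their difference is sent to
a uniformly random non-zero vector, a given half of which vanishes with
probability $(2^m-1)/(2^{2m}-1)$.

So with probability at least $1-K^22^{-m}$ over $A$ and $a$, the bits on which
$p$ depends have distinct addresses. Given such $A$ and $a$, the function $h$
makes these bits independent and uniform. As $p\ge0$, the claim follows.
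\end{proof}

We now define the problem. Put
\[
   m=\lceil\tfrac52\log_2N\rceil,\qquad L=N^2,\qquad R=N^5 ,
\]
so that $M\le8N^5$. Fix a list of orders $(\pi^j)_{j\in J}$, which is part of
the description of the problem. Every string $x\in\{0,1\}^J$, whether or not it
has a type, defines a network as follows.
\begin{itemize}
\item The vertices are the pairs $(j,l)$ with $j\in J$ and $0\le l\le N+L$. The
      public ones are $(j,0)$ and $(j,N)$.
\item For $l<N$, the permutation $\sigma_{\pi^j_l}$ acts on the $j$-th block as
      the transposition of $(j,l-1)$ and $(j,l)$.
\item The permutation $\sigma_{\pi^j_N}$ acts on the $j$-th block as the cycle
      \[
         (j,N-1)\mapsto(j,N)\mapsto(j,N+1)\mapsto\dots\mapsto(j,N+L)
         \mapsto(j,N-1).
      \]
\item We put $s_{\pi^j_N}(j,N-1)=(-1)^{x_j}$. All other signs are $+1$.
\end{itemize}
The end $(j,N)$ of each path is public so that different orders can interfere.
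The long cycle prevents a circuit from walking backwards from that end. The
gates have dimension at most $16N^{12}$. In the problem $\textsc{Interfere}_N$
they are promised to be the gates of this network for an unknown key and an
unknown string $x$ that has a type. The task is to output the type.

\begin{theorem}[Quadratic advantage]\label{thm:main}
Fix $\eta\in(0,\frac12)$. For all large $N$ the list of orders can be chosen so
that:
\begin{enumerate}
\item one use of the switch, and so one call to each gate, solves
      $\textsc{Interfere}_N$ with certainty;
\item every circuit with classical control and at most $(\frac12-\eta)N^2$ calls
      solves it with probability at most $\frac12+o(1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $T$ and $K$ as in Proposition~\ref{prop:scatter}, and let the list be
$(T,K)$-scattered.

For the first clause, observe that for every key the operator $U_{\pi^j}$ sends
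$\ket{(j,0),0}$ to $(-1)^{x_j}\ket{(j,N),0}$. Apply the switch to
$M^{-1/2}\sum_j\ket{\pi^j}\ket{(j,0),0}$, and then use the index $j$ held in the
target to reset the control register. Up to registers in a fixed state, the
result is
\[
   M^{-1/2}\sum_{j\in J}(-1)^{x_j}\ket j
   =\frac{\ket0\ket f+\ket1\ket g}{\sqrt2}\,.
\]
Apply $H$ to the second register when the first qubit is $0$. If $x$ has type
$b$, this gives $\frac1{\sqrt2}((-1)^b\ket0+\ket1)\ket g$. Measuring the first
qubit in the Hadamard basis reveals $b$.

For the second clause, pad the circuit to $T\le L$ calls. Consider a word $u$ of
length at most $L$. By induction on $u$, the vertices of the $j$-th block that
it exposes are the $(j,l)$ with
\[
   0\le l\le k\qquad\text{or}\qquad N\le l\le N+n .
\]
Here $k$ is the largest integer at most $N-1$ with $\pi^j_1\cdots\pi^j_k\sub u$,
and $n\le L$ is the number of occurrences of $\pi^j_N$ in $u$. So a word $w$ of
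length $T$ reads the sign $(-1)^{x_j}$ only if it has a prefix $u\,\pi^j_N$ with
$\pi^j_1\cdots\pi^j_{N-1}\sub u$, that is, only if $j\in J_w$.

Fix a key. For $o\in\{0,1\}$ let
$p_{w,o}(x)=\langle o|\tilde\rho_w|o\rangle\ge0$ be the probability that the
truncated run follows the schedule $w$ and outputs $o$. By clause 1 of
Lemma~\ref{lem:trunc}, $p_{w,o}$ depends only on the at most $K$ bits indexed by
$J_w$. By clause 2, $\sum_{w,o}p_{w,o}(x)=1$ for every string $x$. Put
$\gamma=K^22^{-m}$, which is $o(1)$. Draw $b$ uniformly and $x$ from $\mu_b$.
The probability that the truncated run errs is
\begin{flalign*}
 &\frac12\sum_w\bigl(\E_{\mu_0}\,p_{w,1}+\E_{\mu_1}\,p_{w,0}\bigr)&\\
 &\ge\frac{1-\gamma}2\;\E_{\mathrm{unif}}\sum_w(p_{w,1}+p_{w,0})
   &\text{\{Lemma~\ref{lem:forr}\}}\\
 &=\frac{1-\gamma}2
   &\text{\{the $p_{w,o}$ sum to one\}}
\end{flalign*}
Finally draw the key at random, independently of $x$, and apply the Lipschitz
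law for each $x$. The actual circuit is correct with average probability at most
$\frac12+\frac\gamma2+2T/\sqrt R=\frac12+o(1)$. Its worst-case success
probability is no larger.
\end{proof}

The constant $\frac12$ is the best possible. By Proposition~\ref{prop:half},
whatever one use of the switch achieves can be achieved with classical control,
up to error $o(1)$, with $(\frac12+o(1))N^2$ calls.

\begin{remark}
The advantage stays quadratic if the circuit may call inverses. Delete the
vertices $(j,l)$ with $l>N$ and replace the cycle by the transposition of
$(j,N-1)$ and $(j,N)$. Move the sign $(-1)^{x_j}$ to both directions of the
transposition of $(j,h-1)$ and $(j,h)$, where $h=\lceil N/2\rceil$. The gates are
now real symmetric involutions, and the algorithm for the switch is unchanged.
Until this middle transposition is first crossed, the vertex $(j,h-1)$ can be
exposed only from $(j,0)$, and $(j,h)$ only from $(j,N)$. A word therefore reads
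$x_j$ only if it contains $\pi^j_1\cdots\pi^j_h$ or
$\pi^j_N\pi^j_{N-1}\cdots\pi^j_h$. For a random order, each of these is a
uniformly random injective word of length at least $N/2$. By
Lemma~\ref{lem:random}, a word of length at most $(\frac12-\eta)N^2/2$ contains
one of them with probability at most $2e^{-cN}$. With $J_w$ redefined
accordingly, the proofs of Proposition~\ref{prop:scatter} and
Theorem~\ref{thm:main} give the lower bound $(\frac14-\frac\eta2)N^2$.
\end{remark}

\section{Conclusions and future work}

Grading a circuit by its schedule gives a Lipschitz law that determines the cost
of the quantum switch on unitary gates of polynomial dimension. The cost is
exactly $\ell(N)$ calls for fixed order, and $(\frac12+o(1))N^2$ calls for
classical control with bounded error. Decision problems attain a quadratic gap
at each of the two steps, from fixed order to classical control and from
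classical control to the switch.

Three questions remain. First, we have not settled the case of constant
dimension. For single-qubit gates Proposition~\ref{prop:dim} gives $O(N^{3/2})$
calls with bounded error, but we have no superlinear lower bound, and we do not
know the cost of exact simulation. The smallest exponent $\alpha$ for which
dimension $O(N^\alpha)$ forces $\Omega(N^2)$ calls in fixed order lies between
$\frac14$ and $5$. Second, our scattered lists are obtained by a random choice,
and an explicit construction would make Theorem~\ref{thm:main} more concrete.
Third, we have used words as grades only at the level of circuits. It would be
interesting to build them into a calculus such as that of~\cite{DN23}, or into
the linear language for indefinite causal order of~\cite{BPP26}, and to see
whether Theorem~\ref{thm:complete} extends to higher types.

\end{document}
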